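\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bW}{\mathbf{W}}

\numberwithin{equation}{section}

\begin{document}

\title{PALINDROMIC RETURNS AND BALANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
An infinite word is \emph{weakly rich} if its complete returns to letters are palindromes. Glen, Justin, Widmer, and Zamboni classified the recurrent balanced weakly rich words on three or more letters, relying on Tijdeman's lemma that a sufficiently frequent letter can be deleted from a balanced word without destroying balance. We give a short proof of their classification directly from the definitions. Instead of deleting letters, we group them into nested blocks, and the inductive step reduces to the inequalities $2m\le \ell\le m+1$.

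As consequences, we recover that these words are episturmian, that they satisfy Fraenkel's conjecture, and that a recurrent balanced word is rich exactly when it is episturmian. Lastly, we obtain the same authors' description of periodic rich words from a single reflection argument. \medskip

\noindent {\bf Keywords:} balanced word; weakly rich word; rich word; complete return; episturmian word; Fraenkel's conjecture.

\noindent MSC (2020): 68R15.
\end{abstract}
\hrule

\section{Introduction}

X.~Droubay, J.~Justin, and G.~Pirillo \cite{DJP} showed that a word of length $n$ has no more than $n+1$ palindromic factors, and that every factor of an \emph{episturmian word} attains this bound. Words attaining it were called \emph{full} by S.~Brlek, S.~Hamel, M.~Nivat, and C.~Reutenauer \cite{BHNR}, and \emph{rich} by A.~Glen, J.~Justin, S.~Widmer, and L.Q.~Zamboni \cite{GJWZ}, who developed their general theory.

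Richness becomes very restrictive in the presence of \emph{balance}. G.~Paquin and L.~Vuillon \cite{PV} determined the balanced episturmian words on at least three letters. It was then proved in \cite{GJWZ} that no further recurrent balanced words arise if one assumes only richness, or even only \emph{weak richness}. The strongest of these results is the classification \cite[Theorem~5.7]{GJWZ} of recurrent balanced weakly rich words, which is our main subject. It implies \emph{Fraenkel's conjecture} \cite{Fr} for this class. H.~Tan and Y.~Zhang \cite{TZ} have recently announced a proof of the whole conjecture. Their result concerns words with distinct letter frequencies, so it does not contain the classification.

The proof in \cite{GJWZ}, which is the only one we know of, is an induction on the size of the alphabet. A most frequent letter is deleted, and a lemma of R.~Tijdeman \cite[Lemma~6]{Tij} on letters of frequency at least $1/3$ ensures that the remaining word is balanced. Three more lemmas control the deletion and reinsertion of the letter, and a case analysis follows, first for three letters and then in general.

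In this paper we stay inside the given word. There is then no need to transfer balance to another word, so Tijdeman's lemma disappears, together with the reinsertion lemmas and the separate treatment of three letters. The proof is given in Section~\ref{S:WR} and quotes no earlier result. In Section~\ref{S:rich} we deduce the characterization of recurrent balanced rich words \cite[Theorem~5.2]{GJWZ}. Lastly, in Section~\ref{S:periodic}, we prove the description of periodic rich words \cite[Theorem~3.1]{GJWZ} with one lemma in place of four.

\subsection{Notation and terminology}

Alphabets are finite, and infinite words are written in boldface. The length of a finite word $u$ is $|u|$ and its reversal is $\tilde u$; it is a \emph{palindrome} if $u=\tilde u$. The \emph{conjugates} of $u$ are the words $sp$ with $u=ps$. We write $u^\omega=uuu\cdots$. A \emph{shift} of an infinite word is obtained by removing a finite, possibly empty, prefix.

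An infinite word is \emph{recurrent} if each of its factors has infinitely many occurrences. It is \emph{balanced} if, for each letter $a$, the numbers of $a$'s in two factors of equal length never differ by more than $1$. A \emph{complete return} to a non-empty word $p$ is a factor in which $p$ occurs exactly twice, at the beginning and at the end. An infinite word is \emph{weakly rich} if each complete return to a letter is a palindrome.

A factor $u$ is \emph{right special} if $ua$ and $ub$ are factors for two different letters $a$, $b$. An infinite word is \emph{episturmian} if its set of factors is closed under reversal and contains at most one right special factor of each length.

For a letter $a$, the morphism $\psi_a$ fixes $a$ and sends every other letter $x$ to $ax$. If $a$ does not occur in $\bx$, then $\sigma_a(\bx)$ is obtained by writing $a$ in front of $\bx$, inserting $a$ between unequal neighbours, and inserting $aa$ between equal neighbours. Composition of maps is denoted by juxtaposition.

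\section{Balanced weakly rich words} \label{S:WR}

Here is the classification, in the form given in \cite{GJWZ} (their parameter $j$ is our $t-1$).

\begin{theo} \label{T:main}
Let $\bw$ be a recurrent, balanced, weakly rich word whose set of letters is $\{1,\ldots,k\}$, where $k\ge3$. After a renaming of the letters, $\bw$ is a shift of one of the following periodic words:
\begin{itemize}
\item[$1)$] $\psi_1^n\psi_2\cdots\psi_{k-1}(k^\omega)$, with $n\ge1$;
\item[$2)$] $\sigma_1\cdots\sigma_{t-1}\psi_t^2\psi_{t+1}\cdots\psi_{k-1}(k^\omega)$, with $2\le t\le k-1$.
\end{itemize}
\end{theo}

We first write these words out. For positive integers $m_1,\ldots,m_{k-1}$, define words
\begin{equation} \label{E:blocks}
B_1=1,\qquad P_i=B_i^{m_i},\qquad B_{i+1}=P_i\,(i+1)\,P_i,
\end{equation}
and put $\bW(m_1,\ldots,m_{k-1})=(P_{k-1}k)^\omega$. The word $B_i$ involves only the letters $1,\ldots,i$. Each term of the sequence $B_1,P_1,B_2,P_2,\ldots$ begins and ends with every earlier term, and in particular with the letter $1$.

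\begin{exa}
We have $\bW(3,1)=(111\,2\,111\,3)^\omega$, $\bW(1,2)=(121\,121\,3)^\omega$, and $\bW(1,2,1)=(121121\,3\,121121\,4)^\omega$.
\end{exa}

The following lemma is only a translation between the two notations.

\begin{lem} \label{L:notation}
The word in $1)$ is $\bW(n,1,\ldots,1)$. The word in $2)$ is $\bW(m_1,\ldots,m_{k-1})$ with $m_t=2$ and all other $m_i$ equal to $1$.
\end{lem}

\begin{proof}
If a morphism $\mu$ sends every letter $x>i$ to $P_ix$, and $m_{i+1}=1$, then
\begin{equation} \label{E:step}
\mu\psi_{i+1}(x)=P_i\,(i+1)\,P_i\,x=P_{i+1}x \qquad\text{for all } x>i+1.
\end{equation}
Starting from $\psi_1^n(x)=1^nx$, this proves the first assertion.

For the second, let $\bW_i$ be $\bW(m_1,\ldots,m_{k-1})$ with the letters less than $i$ erased. The same computation on the letters $t,\ldots,k$ gives $\bW_t=\psi_t^2\psi_{t+1}\cdots\psi_{k-1}(k^\omega)$. For $i<t$, the word $\bW_1$ is a product of copies of $B_{i+1}$ and non-adjacent letters greater than $i+1$, beginning with $B_{i+1}$. Each copy becomes $i\,(i+1)\,i$ in $\bW_i$ and the single letter $i+1$ in $\bW_{i+1}$. Hence $\bW_i=\sigma_i(\bW_{i+1})$.
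\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
By recurrence, there is a letter $a$ such that $ap$ is a factor of $\bw$ for arbitrarily long prefixes $p$, so $a\bw$ has the same factors as $\bw$. Repeating this, we extend $\bw$ to a two-sided word $\bx$ with the same factors.

Call $u$ an \emph{$a$-gap} if $aua$ is a complete return to the letter $a$. Every letter has a gap, and all gaps are palindromes. If $u$ is an $a$-gap, then by balance every factor of length $|aua|$ contains $a$. Thus $\bx$ consists of $a$'s separated by $a$-gaps, and
\begin{itemize}
\item[(A)] \emph{the lengths of two $a$-gaps differ by at most $1$.}
\end{itemize}
Let $g_a$ be the greatest length of an $a$-gap, and name the letters so that $g_1\le\cdots\le g_k$. If a letter $x>a$ occurred twice in an $a$-gap, there would be an $x$-gap of length at most $g_a-2\le g_x-2$, contrary to (A). As gaps are palindromes,
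\begin{itemize}
\item[(B)] \emph{a letter $x>a$ can occur in an $a$-gap only at its centre.}
\end{itemize}
Taking $a=1$, we see that no two letters greater than $1$ are adjacent. \medskip

\noindent\emph{The blocks.} We choose $m_1,\ldots,m_{k-2}$ in turn so that, for $1\le i\le k-1$,
\begin{itemize}
\item[(H$_i$)] \emph{$\bx$ is a product of copies of $B_i$ and letters greater than $i$.}
\end{itemize}
This is trivial for $i=1$. Assume (H$_i$) for some $i\le k-2$, and write $B=B_i$ and $b=i+1$. By (H$_i$) and (B), every $b$-gap has one of the forms
\[
B^m x B^m \quad (x>b,\ m\ge1) \qquad\text{or}\qquad B^\ell .
\]
The first form does occur, since $k$ lies in some $b$-gap, and by (A) it always has the same exponent $m$. Let $m_i=m$.

Suppose that a gap $B^\ell$ occurs as well. Then $\ell|B|\ge 2m|B|$ by (A). On the other hand, $B^{m+2}$ is not a factor, because it contains $1B^m1$, which has two more $1$'s than the factor $bB^mx$ of the same length. Therefore
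\begin{equation} \label{E:key}
2m\le \ell\le m+1, \qquad\text{that is,}\qquad m=1 \text{ and } \ell=2 .
\end{equation}
So in all cases every $b$-gap is of the form $P_ixP_i$ or $P_iP_i$. Grouping each $b$ with the copy of $P_i$ on either side of it gives (H$_{i+1}$).

By (H$_{k-1}$), the $k$-gaps are positive powers of $B_{k-1}$. Since $k\ge3$ we have $|B_{k-1}|\ge3$, so by (A) they all have the same exponent, which we call $m_{k-1}$. Thus $\bw$ is a shift of $\bW(m_1,\ldots,m_{k-1})$. \medskip

\noindent\emph{The exponents.} If $m_2=\cdots=m_{k-1}=1$, we are in case $1)$ by Lemma~\ref{L:notation}. Otherwise let $t\ge2$ be the largest index with $m_t\ge2$. For each $i<t$, the factor $B_t^2$ contains $B_{i+1}^2$, so $P_iP_i$ is an $(i+1)$-gap, and $m_i=1$ by \eqref{E:key}.

Finally, put $P=P_{t-1}$. The word $B_t^3=(PtP)^3$ contains $1PtP1$, while the factor $P_{k-1}kP_{k-1}$ contains $tPkPt$, which has the same length and two fewer $1$'s. Hence $B_t^3$ is not a factor. So $m_t=2$, and we are in case $2)$.
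\end{proof}

\begin{rem}
The ordering by the numbers $g_a$, and observation (B) for $a=1$, are taken from \cite[Lemma~5.9 and Theorem~5.7]{GJWZ}. A comparison of two kinds of returns appears in \cite[Lemma~5.10]{GJWZ}. Unbalanced pairs like the one in our last paragraph appear in \cite[Lemma~5.11]{GJWZ} and in \cite{PV}, where the words are also written out as nested palindromes. What we add is the use of (B) for all letters at once, together with the invariant (H$_i$). This lets the letter $1$ of the original word detect an imbalance at every level.
\end{rem}

The next two statements are \cite[Corollaries~5.12 and~5.13]{GJWZ}, and we deduce them in much the same way. The first uses the standard fact that each $\psi_a$ maps episturmian words to episturmian words \cite{DJP,JP}.

\begin{cor} \label{C:epi}
Every recurrent, balanced, weakly rich word on at least three letters is periodic and episturmian.
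\end{cor}

\begin{proof}
Shifting a periodic word does not change its factors, and $k^\omega$ is episturmian. So it is enough to express the word in $2)$ by means of the $\psi_a$ alone. Let $\mu=\psi_1\cdots\psi_t$. By \eqref{E:step}, applied with all exponents equal to $1$, we have $\mu(x)=B_tx$ for $x>t$. Now $\psi_2\cdots\psi_t$ sends each $x\notin\{2,\ldots,t\}$ to $Gx$, for a word $G$ independent of $x$. Hence $\mu(x)=\psi_1(G)1x=\mu(1)x$ for $x>t$, so that $\mu(1)=B_t$ and $\mu\psi_1(x)=B_t^2x=P_tx$. By \eqref{E:step} again, the word in $2)$ equals $\mu\psi_1\psi_{t+1}\cdots\psi_{k-1}(k^\omega)$.
\end{proof}

The \emph{Fraenkel words} are given by $F_1=1$ and $F_{i+1}=F_i\,(i+1)\,F_i$.

\begin{cor}
If $\bw$ is as in Theorem~$\ref{T:main}$ and no two letters have the same frequency, then, after a renaming of the letters, $\bw$ is a shift of $F_k^\omega$.
\end{cor}

\begin{proof}
If $m_{k-1}=1$, then $k-1$ and $k$ each occur once in the period $P_{k-1}k$. So we are in case $2)$ with $t=k-1$, and the period is $F_{k-1}^2k$, a conjugate of $F_k$.
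\end{proof}

\section{Balanced rich words} \label{S:rich}

A finite word $u$ is \emph{rich} if it has $|u|+1$ distinct palindromic factors, counting the empty word. An infinite word is rich if its finite factors are.

We recall an observation from \cite{DJP}. Appending a letter to a word creates at most one new palindrome, namely the longest palindromic suffix, because any shorter palindromic suffix is also a prefix of that one. The symmetric statement holds on the left. Consequently, factors of rich words are rich, and a word is rich if and only if the longest palindromic suffix of each prefix occurs only once in that prefix.

The following is \cite[Theorem~2.14]{GJWZ}. We include a proof, close to the original, for completeness.

\begin{prop} \label{P:returns}
A finite or infinite word is rich if and only if each of its complete returns to a palindrome is a palindrome. In particular, rich infinite words are weakly rich.
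\end{prop}

\begin{proof}
ONLY IF: Let $u$ be a complete return to a palindrome $p$. The longest palindromic suffix $q$ of $u$ occurs only once in $u$, so it is longer than $p$. Then $q$ ends with $p$, hence begins with another occurrence of $p$, and so $q=u$.

IF: If the longest palindromic suffix $p$ of some prefix occurred twice in it, that prefix would end with a complete return to $p$, which would be a longer palindromic suffix.
\end{proof}

\begin{theo} \label{T:rich}
A balanced infinite word is recurrent and rich if and only if it is episturmian.
\end{theo}

\begin{proof}
IF: All episturmian words, balanced or not, are recurrent and rich \cite{DJP}.

ONLY IF: On three or more letters, apply Proposition~\ref{P:returns} and Corollary~\ref{C:epi}. On at most two letters we use the following standard arguments.

By recurrence, any factor $u$ is both a prefix and a suffix of some longer factor $v$. The longest palindromic suffix of $v$ occurs only once in $v$, so it is longer than $u$ and therefore begins with $\tilde u$. Thus the factors are closed under reversal.

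Suppose two different right special factors have the same length, and let $s$ be their longest common suffix. Then $asa$ and $bsb$ are both factors, where $a$ and $b$ are the two letters. This contradicts balance.
\end{proof}

\section{Periodic rich infinite words} \label{S:periodic}

This section is independent of Section~\ref{S:WR}.

\begin{theo} \label{T:periodic}
Let $w$ be a non-empty finite word. Each of the following conditions implies the other two:
\begin{itemize}
\item[i)] $w^\omega$ is rich;
\item[ii)] $w^2$ is rich;
\item[iii)] $w=pq$ for some palindromes $p$, $q$, and every conjugate of $w$ is rich.
\end{itemize}
\end{theo}

Periodic words of the form $(pq)^\omega$, with $p$, $q$ palindromes, were studied in \cite{BHNR}. Their mirror symmetries give us the one lemma that we need.

\begin{lem} \label{L:reflection}
Let $w=pq$ with $p$, $q$ palindromes. In $w^\omega$, every complete return $u$ to a palindrome $r$ with $|u|\ge|w|$ is a palindrome.
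\end{lem}

\begin{proof}
Put $n=|w|$ and $d=|u|-|r|$. Both $u$ and $\tilde u$ begin and end with $r$, so they are equal if $d\le|r|$. We may therefore assume $d>|r|$, which gives $2d>|u|\ge n$.

Let $S\subseteq\ZZ$ be the set of starting positions of $r$ in the two-sided word $\cdots www\cdots$, indexed so that an occurrence of $u$ starts at $0$. Then $0$ and $d$ are consecutive elements of $S$. The two-sided word is invariant under reflection in the centre of each displayed copy of $p$ or $q$ in $\cdots pqpq\cdots$, and these centres are spaced $n/2$ apart. As $r$ is a palindrome, these reflections act on $S$ by maps $s\mapsto e-s$, where $e$ runs through a residue class modulo $n$.

Since $2d>n$, we can choose $e$ with $0<e<2d$. Both $e$ and $e-d$ belong to $S$, and neither can lie strictly between $0$ and $d$, so $e=d$. This reflection exchanges the two occurrences of $r$ in $u$, and hence maps $u$ onto itself.
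\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:periodic}$]
$i)\Rightarrow ii)$: The word $w^2$ is a factor of $w^\omega$.

$ii)\Rightarrow iii)$: We argue as in \cite{GJWZ}. The conjugates of $w$ are factors of $w^2$, so they are rich. The longest palindromic suffix of $w^2$ occurs only once, so it is longer than $w$. It therefore equals $qpq$ for a factorization $w=pq$, and then $p$ and $q$ are palindromes.

$iii)\Rightarrow i)$: Let $u$ be a complete return to a palindrome in $w^\omega$. If $|u|\ge|w|$, then $u$ is a palindrome by Lemma~\ref{L:reflection}. Otherwise $u$ is a factor of a conjugate of $w$, and is a palindrome by Proposition~\ref{P:returns}. By the same proposition, $w^\omega$ is rich.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{T:main} uses only a small part of the balance hypothesis. Beyond the gap property (A), it needs to exclude just the pairs
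\[
\{1B^m1,\ bB^mx\} \qquad\text{and}\qquad \{1PtP1,\ tPkPt\},
\]
both of which are unbalanced in the letter $1$. The classification therefore holds for every recurrent weakly rich word on at least three letters that satisfies (A) for all letters and is balanced with respect to one letter $a$ with $g_a$ minimal.

\end{document}
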